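\documentclass[leqno,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{condition}[thm]{Assumption}

\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\e{{\mathbb E}}
\def\p{{\mathbb P}}
\def\E{{\bf E}}
\def\P{{\bf P}}
\def\M{{\mathcal M}}
\def\C{{\mathcal C}}
\def\en{{\mathcal E}}
\def\pa{\overleftarrow}
\def\eps{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\title{\bf A short proof of the asymptotics of the maximal local time
of randomly biased random walks on a Galton--Watson tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the diffusive or sub-diffusive randomly biased random walk on a Galton--Watson tree, Chen and de Raph\'elis found the exact tail of the largest edge local time of one excursion, and the limit law of the largest edge local time of $n$ excursions. We give a short proof of these results under the same assumptions. The tail is read off from one identity, obtained by summing the branching equation of the local times against the left eigenvector of their mean matrix. The proof uses no spinal decomposition, no stopping line and no joint tail estimate. Their theorem on the joint tail of the additive martingale and the minimum of the environment is reproved separately.

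\medskip
\noindent\textit{Keywords: Randomly biased random walk, Branching random walk, Local time, Left eigenvector}
\end{abstract}

\section{Introduction: Models and results}

\subsection{Branching random walk and randomly biased random walk}

The environment $\en=(\T,(V(u))_{u\in\T})$ is a branching random walk on $\R$, with law $\P$. Its root $\rho$ sits at $V(\rho)=0$, and the displacements of the children of each vertex form an independent copy of a point process $\C$. We write $|u|$ for the generation of $u$, $\pa{u}$ for its parent, and $v\le u$ if $v$ is $u$ or an ancestor of $u$. An extra vertex $\pa{\rho}$ serves as the parent of $\rho$.

Give the edge $(\pa{u},u)$ the conductance $e^{-V(u)}$, for each $u\in\T$. The randomly biased random walk $(X_n)_{n\ge0}$ starts at $\rho$ and moves along the edges with probabilities proportional to their conductances. Its quenched law is $\p^\en$ and its annealed law is $\p=\int\p^\en\,\P(d\en)$. Put
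\[
\psi(t):=\E\Big[\sum_{|u|=1}e^{-tV(u)}\Big],\qquad
\kappa:=\inf\{t>1:\psi(t)\ge1\},\qquad
W_n:=\sum_{|u|=n}e^{-V(u)},
\]
where $\inf\emptyset=\infty$. The following assumptions, which are those of \cite{CdR}, are in force throughout.

\begin{condition}\label{c1}
We have $\psi(0)>1$, $\psi(1)=1$, $\E[\sum_{|u|=1}|V(u)|e^{-V(u)}]<\infty$ and $\psi'(1):=-\E[\sum_{|u|=1}V(u)e^{-V(u)}]<0$.
\end{condition}
\begin{condition}\label{c2}
If $\kappa<\infty$, then $\kappa>1$ and $\psi(\kappa)=1$.
\end{condition}
\begin{condition}\label{c3}
There is no $d>0$ such that $\C$ is almost surely carried by $d\mathbb Z$.
\end{condition}
\begin{condition}\label{c4}
For some $\delta>0$ the following holds. If $\kappa<\infty$, then $\psi$ is finite on $(1-\delta,\kappa+\delta)$ and $\E[W_1^{\kappa+\delta}]<\infty$. If $\kappa=\infty$, then $\E[W_1^{2+\delta}]<\infty$.
\end{condition}

Thus $\psi<1$ on $(1,\kappa)$, and $\psi'(\kappa)>0$ by convexity if $\kappa<\infty$. We decrease $\delta$ so that $\delta\le1/2$, and so that $\kappa+\delta\le2$ if $\kappa<2$.

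The walk is recurrent \cite{LP}. It is diffusive for $\kappa>2$ and sub-diffusive for $\kappa\le2$; see \cite{AdR,dR}. Let $\tau_0:=0$ and let $\tau_n$ be the time of the $n$-th step from $\pa{\rho}$ to $\rho$. The pieces of the path between consecutive times $\tau_n$ are the \emph{excursions}, and they are i.i.d.\ under $\p^\en$. The edge local times of the first $n$ excursions, and their maximum, are
\[
\beta_n(u):=\sum_{j=1}^{\tau_n}\ind{X_{j-1}=\pa{u},\,X_j=u},\qquad M_n:=\max_{u\in\T}\beta_n(u).
\]
Chen, de Raph\'elis and Hu \cite{CdRH} determined the tail of $M_1$ up to constant factors. Its exact asymptotics are due to Chen and de Raph\'elis \cite{CdR}.

\subsection{Main results}

Let $W$ be the almost sure limit of the nonnegative martingale $(W_n)$, and let $\M:=\sup_{u\in\T}e^{-V(u)}$. The three theorems below are the main results of \cite{CdR}. Our contribution is their proof.

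\begin{thm}\label{thmWM}
Let $\kappa<\infty$. There is a continuous non-increasing function $\gamma:[0,\infty)\to(0,\infty)$, vanishing at infinity, such that for every $a\ge0$,
\[
\P(W\ge ax,\ \M\ge x)\sim\gamma(a)x^{-\kappa}\qquad(x\to\infty).
\]
\end{thm}

\begin{thm}\label{thmtail}
If $\kappa<\infty$, there is $c^\star_\kappa\in(0,\infty)$ such that, as $x\to\infty$,
\[
\p(M_1\ge x)\sim
\begin{cases}
c^\star_\kappa\,x^{-1}&\text{if }1<\kappa<2,\\
c^\star_\kappa\,x^{-1}(\log x)^{-1/2}&\text{if }\kappa=2,\\
c^\star_\kappa\,x^{-\kappa/2}&\text{if }2<\kappa<\infty.
\end{cases}
\]
If $\kappa=\infty$, all the moments of $M_1$ under $\p$ are finite.
\end{thm}

\begin{thm}\label{thmn}
The following holds under $\p$ as $n\to\infty$.
\begin{enumerate}
\item If $1<\kappa<2$, then $M_n/n$ converges in law, and the limit has distribution function $s\mapsto\E[e^{-c^\star_\kappa W/s};\ \M\le s]$, $s>0$.
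\item If $2\le\kappa\le\infty$, then $M_n/n\to\M$ in probability.
\end{enumerate}
\end{thm}

In \cite{CdR}, Theorem \ref{thmtail} is obtained by cutting the tree along the first vertices of local time one. A theorem of Chen and Ma \cite{CM} then calls for the joint tail of the size of this line and of the largest local time before it. That joint tail is deduced from Theorem \ref{thmWM}, through two changes of measure and an extension of the estimates of \cite{dR}. Theorem \ref{thmWM} is proved there by studying the environment seen from its minimum, a study continued in \cite{CdRM}.

We work instead with the function $k\mapsto\p(M_k\ge x)$. Summing its branching equation against the left eigenvector of the mean matrix gives the identity \eqref{key}. The terms with $k$ of order $x$ are evaluated by a law of large numbers, and those with $k$ much smaller than $x$ by a second order expansion. The three regimes come from the behaviour of the series $\sum_k k^{1-\kappa}$. Theorem \ref{thmWM} plays no role in this argument.

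Several ingredients come from earlier work. The eigenvector is that of A\"id\'ekon and de Raph\'elis \cite{AdR}. Pairing a nonlinear equation with a left eigenvector is a classical device for critical multi-type branching processes; see \cite{TVD} for countably many types. Vertices visited by one excursion are separated from those visited by several in the work on the heavy range \cite{AD,Chen}. Lemma \ref{lemQ} is an analogue of a result of Hu \cite{Hu} on return times, and it starts from the same cancellation of expectations. The tail of $\M$ alone is known from Jelenkovi\'c and Olvera-Cravioto \cite{JO}, and Section \ref{sWM} follows the implicit renewal method of \cite{Goldie,JO}. Expressing a tail constant as a limit of moments, as in \eqref{abel}, is a technique used for instance in \cite{BDMM}.

Besides recurrence and textbook facts, the proofs of Theorems \ref{thmtail} and \ref{thmn} quote two results: the von Bahr--Esseen inequality and the Kesten--Goldie theorem on perpetuities. Both are stated where they are used.

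Section \ref{smain} derives Theorems \ref{thmtail} and \ref{thmn} from four propositions. Section \ref{sBRW} proves the one that concerns the environment, and then Theorem \ref{thmWM}. Section \ref{sRW} proves the other three.

The symbols $\sum_v$ and $\prod_v$ range over the children $v$ of the root, and $A_v:=e^{-V(v)}$. If $\xi$ is a function of the environment, $\xi^{(u)}$ is the same function of the subtree rooted at $u$, with positions measured from $V(u)$. The constant $C$ may change from line to line. It may depend on the law of $\C$ and on fixed exponents, but not on $k,n,x,t$ or $\eps$.

\section{Maximal edge local time: proofs of Theorems \ref{thmtail} and \ref{thmn}}\label{smain}

After each step from $\rho$ to a child $v$, the walk makes an excursion in the subtree rooted at $v$, which we call a \emph{sub-excursion}. Under $\p^\en$, by the Markov property, the successive sub-excursions at the various children are independent of each other and of the choices made at $\rho$. The number of sub-excursions in one excursion is geometric on $\{0,1,\dots\}$ with mean $W_1$, and each goes to $v$ with probability $A_v/W_1$. Hence, for distinct children $v,v'$ and $Z_k:=\sum_v\beta_k(v)$,
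\begin{equation}\label{mom}
\e^\en[\beta_k(v)]=kA_v,\qquad
\e^\en[\beta_k(v)\beta_k(v')]=k(k+1)A_vA_{v'},\qquad
\e[Z_k^r]\le Ck^r .
\end{equation}
The last bound holds for $\kappa<\infty$ and $1\le r\le\kappa+\delta$, by Minkowski's inequality. Since the subtrees carry i.i.d.\ environments, $(\beta_k(u))_{u\in\T}$ is a multi-type Galton--Watson tree under $\p$, as noted in \cite{AdR}.

For integers $x\ge2$ and $k\ge0$, let
\[
h_x(k):=\p(M_k\ge x),\qquad q_x:=h_x(1).
\]
It suffices to consider integer $x$, because $M_1$ is an integer. The process $(\sum_{|u|=\ell}\beta_k(u))_{\ell\ge0}$ is a nonnegative martingale of mean $k$ under $\p$. Doob's inequality and the branching property therefore give
\begin{equation}\label{branch}
h_x(k)\le k/x,\qquad 1-h_x(k)=\ind{k<x}\,\e\Big[\prod_v\big(1-h_x(\beta_k(v))\big)\Big].
\end{equation}

For a family $y=(y_v)$ of nonnegative numbers with finite sum $\|y\|$, set
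\[
\Phi(y):=\|y\|-1+\prod_v(1-y_v),\qquad \Phi_2(y):=\frac12\sum_{v\ne v'}y_vy_{v'}.
\]
If all $y_v\le1$, the Bonferroni inequalities give
\begin{equation}\label{Phi}
0\le\Phi(y)\le\|y\|^\alpha\quad\text{for all }\alpha\in[1,2],\qquad
|\Phi(y)-\Phi_2(y)|\le\|y\|^3 .
\end{equation}
Define
\[
f_x(k):=h_x(k)-\e\Big[\sum_v h_x(\beta_k(v))\Big].
\]
By \eqref{mom} and \eqref{branch},
\begin{equation}\label{f}
|f_x(k)|\le k/x\quad\text{for all }k,\qquad
f_x(k)=-\e\,\Phi\big((h_x(\beta_k(v)))_v\big)\quad\text{for }k<x.
\end{equation}
The scaling limits of $h_x$ and $f_x$ will be
\[
H_\lambda(t):=1-\E\big[e^{-\lambda tW};\ t\M<1\big],\qquad
F_\lambda(t):=H_\lambda(t)-\E\Big[\sum_vH_\lambda(tA_v)\Big],
\]
where $\lambda\ge0$ and $t>0$.

Let $\Xi_i$ be the largest edge local time within the $i$-th excursion. Let $N_n(u)$ be the number of $i\le n$ such that $\beta_i(u)>\beta_{i-1}(u)$, and let $D_n:=\max_u\beta_n(u)\ind{N_n(u)\ge2}$. Then
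\begin{equation}\label{split}
M_n=\max(D_n,\Xi_1,\dots,\Xi_n).
\end{equation}

\begin{prop}\label{pD}
For $p\in(1,\kappa)$, we have $\e[D_n^p]\le Cn^p$, and $D_n/n\to\M$ in $L^p(\p)$.
\end{prop}

\begin{prop}\label{ph}
\begin{enumerate}
\item For $p\in(1,\kappa)$, we have $q_x^2\le Cx^{-p}$ and $|h_x(k)-kq_x|\le C(k/x)^p$.
\item Let $x,k\to\infty$ along sequences such that $xq_x\to\lambda$ and $k/x\to t\in(0,\infty)$. If $\P(t\M=1)=0$, then $h_x(k)\to H_\lambda(t)$.
\end{enumerate}
\end{prop}

\begin{prop}\label{pa}
Let $\kappa<\infty$. There are positive numbers $(a_k)_{k\ge1}$ and $c_a$ such that $a_k\sim c_ak^{-\kappa-1}$ and, for all $j\ge1$,
\[
\sum_{k\ge1}a_k\,\e\Big[\sum_v\ind{\beta_k(v)=j}\Big]=a_j .
\]
\end{prop}

\begin{prop}\label{pJ}
Let $\kappa<\infty$ and $J(\lambda):=\int_0^\infty F_\lambda(t)\,t^{-\kappa-1}dt$. The integral converges absolutely for $\lambda=0$, and $J(0)>0$. If $\kappa<2$, it converges absolutely for all $\lambda\ge0$, and $J$ is strictly decreasing.
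\end{prop}

\begin{proof}[Proof of Theorem \ref{thmtail}]
If $\kappa=\infty$, Proposition \ref{ph} gives $q_x\le Cx^{-p/2}$ for every $p>1$, which is the claim. Let $\kappa<\infty$. Since $h_x(0)=0$ and $\sum_ka_kh_x(k)<\infty$, Proposition \ref{pa} yields
\begin{equation}\label{key}
\sum_{k\ge1}a_kf_x(k)=0.
\end{equation}
By \eqref{branch}, $xq_x\le1$. We let $x\to\infty$ along an arbitrary sequence on which $xq_x$ has a limit $\lambda\in[0,1]$.

\medskip
\noindent\textbf{Step 1: the terms with $k$ of order $x$.}
Let $k=\lceil tx\rceil$. By the law of large numbers, $\beta_k(v)/x\to tA_v$ almost surely. The set of $s$ with $\P(s\M=1)>0$ is countable. By Fubini's theorem, for almost every $t$, this set contains neither $t$ nor, almost surely, any of the $tA_v$. For such $t$, Proposition \ref{ph} gives $h_x(k)\to H_\lambda(t)$ and $h_x(\beta_k(v))\to H_\lambda(tA_v)$ almost surely. As $h_x\le1$ and $\e^\en[h_x(\beta_k(v))]\le kA_v/x$, dominated convergence shows that $f_x(k)\to F_\lambda(t)$.

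Moreover $x^{\kappa+1}a_k|f_x(k)|\le Ct^{-\kappa}$ by \eqref{f}. Fix $\eps\in(0,1)$ and write the sum over $k>\eps x$ as an integral in $t$. By \eqref{key} and dominated convergence,
\begin{equation}\label{S}
S_x(\eps):=-x^\kappa\sum_{k\le\eps x}a_kf_x(k)=x^\kappa\sum_{k>\eps x}a_kf_x(k)
\longrightarrow c_a\int_\eps^\infty F_\lambda(t)\,t^{-\kappa-1}dt .
\end{equation}
It remains to estimate $S_x(\eps)$ directly. We shall use
\begin{equation}\label{small}
x^\kappa\sum_{k\le\eps x}a_k(k/x)^{\kappa+\delta}\le C\eps^\delta .
\end{equation}
For $k<x$, put $y:=(h_x(\beta_k(v)))_v$ and $z:=Z_k/x$. Then $f_x(k)=-\e\,\Phi(y)$ and $\|y\|\le z$.

\medskip
\noindent\textbf{Step 2: the case $\kappa<2$.}
By \eqref{Phi} and \eqref{mom}, $|f_x(k)|\le\e[z^{\kappa+\delta}]\le C(k/x)^{\kappa+\delta}$. So $|S_x(\eps)|\le C\eps^\delta$, and letting $\eps\downarrow0$ in \eqref{S} gives $J(\lambda)=0$. By Proposition \ref{pJ}, $J$ has at most one zero, and $J(0)\ne0$. Hence all the limit points of $xq_x$ coincide and are positive. This proves the theorem in this case, with $c^\star_\kappa$ the unique zero of $J$.

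\medskip
\noindent\textbf{Step 3: the case $\kappa\ge2$.}
Let $y':=(q_x\beta_k(v))_v$ and $s:=\|y'\|=q_xZ_k$. We claim that
\begin{equation}\label{expand}
|\Phi(y)-\Phi_2(y')|\le Cz^\delta(s^2+z^\kappa).
\end{equation}
For $z>1$ this follows from $\Phi(y)\le z$ and $\Phi_2(y')\le s^2$. Let $z\le1$ and $p:=\kappa/2+\delta\in(1,\kappa)$. Proposition \ref{ph} gives $\sum_v|y_v-y'_v|\le Cz^p$, so that $\|y\|\le s+Cz^p$. Therefore
\[
|\Phi(y)-\Phi_2(y)|\le z\|y\|^2\le C(zs^2+z^{2p}),\qquad
|\Phi_2(y)-\Phi_2(y')|\le Cz^p(s+z^p).
\]
Since $z^ps\le z^\delta(s^2+z^\kappa)$ and $z^{2p}\le z^{\kappa+\delta}$, we obtain \eqref{expand}.

Let $\theta:=\E\,\Phi_2((A_v)_v)$. It is finite, and it is positive because $\psi(0)>1$. Taking expectations in \eqref{expand} and using \eqref{mom},
\begin{equation}\label{expand2}
\big|f_x(k)+\theta k(k+1)q_x^2\big|\le C(k/x)^\delta k^2q_x^2+C(k/x)^{\kappa+\delta}.
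\end{equation}
Put $\sigma_x:=\theta\sum_{k\le x}k(k+1)a_k$. If $\kappa=2$, then $\sigma_x\sim\theta c_a\log x$. If $\kappa>2$, then $\sigma_x\to\sigma_\infty\in(0,\infty)$. In both cases $\sigma_{\eps x}\sim\sigma_x$ and $\sum_{k\le x}a_kk^2(k/x)^\delta=o(\sigma_x)$. So \eqref{expand2} and \eqref{small} give, for fixed $\eps$,
\[
\big|S_x(\eps)-(1+o(1))\,x^\kappa q_x^2\sigma_x\big|\le C\eps^\delta .
\]
By \eqref{S}, $x^\kappa q_x^2\sigma_x$ is bounded. As $x^{\kappa-2}\sigma_x\to\infty$, this forces $\lambda=0$. Letting $x\to\infty$ and then $\eps\downarrow0$, we get
\[
x^\kappa q_x^2\sigma_x\longrightarrow c_aJ(0)\in(0,\infty).
\]
The limit does not depend on the chosen sequence. The theorem follows, with $c^\star_2=(J(0)/\theta)^{1/2}$, and $c^\star_\kappa=(c_aJ(0)/\sigma_\infty)^{1/2}$ for $\kappa>2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmn}]
Let $\kappa<2$, and let $s>0$ not be an atom of $\M$. Proposition \ref{ph}, with $k=n$, $x=\lceil sn\rceil$ and $\lambda=c^\star_\kappa$, gives
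\[
\p(M_n<sn)\longrightarrow 1-H_{c^\star_\kappa}(1/s)=\E\big[e^{-c^\star_\kappa W/s};\ \M\le s\big].
\]
The right-hand side is a distribution function in $s$, since $W$ and $\M$ are finite and $\M\ge1$. This proves the first part.

If $\kappa\ge2$, then $xq_x\to0$, so $\p(\max_{i\le n}\Xi_i\ge\eps n)\le nq_{\lceil\eps n\rceil}\to0$ for each $\eps>0$. The second part follows from \eqref{split} and Proposition \ref{pD}.
\end{proof}

\section{Tail behaviours of the branching random walk}\label{sBRW}

For $p\in(1,\kappa)$,
\begin{equation}\label{Mp}
\E[\M^p]\le\E\Big[\sum_{u\in\T}e^{-pV(u)}\Big]=\frac1{1-\psi(p)}<\infty .
\end{equation}
In particular, the supremum defining $\M$ is attained.

The von Bahr--Esseen inequality \cite{vBE} states that $\E|\sum_i\xi_i|^r\le2\sum_i\E|\xi_i|^r$ for martingale differences $\xi_i$ and $r\in[1,2]$. We apply it conditionally on the first $\ell$ generations. For a centred function $\xi$ of the environment and $s\in[1,\kappa)$, this gives
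\begin{equation}\label{vbe}
\E\Big|\sum_{|u|=\ell}e^{-sV(u)}\xi^{(u)}\Big|^r\le2\,\psi(sr)^\ell\,\E|\xi|^r .
\end{equation}
The choice $s=1$, $\xi=W_1-1$ shows that $W_n\to W$ in $L^r$ for $r\in(1,2]$ with $r<\kappa$. Thus $\E[W^r]<\infty$ for these $r$, $\E[W]=1$, and $W=\sum_vA_vW^{(v)}$.

\subsection{Proof of Proposition \ref{pJ}}

Decomposing at the first generation, $1-H_\lambda(t)=\ind{t<1}\E[\prod_v(1-H_\lambda(tA_v))]$. Hence
\begin{equation}\label{F}
F_\lambda(t)=
\begin{cases}
-\E\,\Phi\big((H_\lambda(tA_v))_v\big)&\text{if }t<1,\\
1-\E\big[\sum_vH_\lambda(tA_v)\big]&\text{if }t\ge1.
\end{cases}
\end{equation}
By \eqref{Mp} and Markov's inequality,
\begin{equation}\label{Hbd}
H_\lambda(t)\le(\lambda+\E[\M])\,t,\qquad H_0(t)=\P(t\M\ge1)\le Ct^p\quad\text{for }p\in(1,\kappa).
\end{equation}

\emph{Convergence.} The first bound gives $|F_\lambda(t)|\le(\lambda+\E[\M])t$. Next, $|F_\lambda(t)|=O(t^{\kappa+\delta})$ for $t<1$ in both cases of the proposition. If $\kappa<2$, use the first bound in \eqref{Hbd} and \eqref{Phi} with $\alpha=\kappa+\delta$. If $\lambda=0$, use the second bound with $p\ge(\kappa+\delta)/2$, so that $\sum_vH_0(tA_v)\le C(tW_1)^p$, and \eqref{Phi} with $\alpha=(\kappa+\delta)/p$. Absolute convergence follows.

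\emph{Monotonicity.} The function $\lambda\mapsto H_\lambda(t)$ is non-decreasing. It is strictly increasing for $t\le t_0$, where $t_0>0$ is such that $\P(W>0,\,t_0\M<1)>0$. Also
\begin{equation}\label{dPhi}
\frac{\partial\Phi}{\partial y_v}=1-\prod_{v'\ne v}(1-y_{v'})\in[0,1\wedge\|y\|],
\end{equation}
and this derivative is positive as soon as another coordinate is positive. By \eqref{F}, $\lambda\mapsto F_\lambda(t)$ is non-increasing. It is strictly decreasing for all small $t$, because with positive probability the root then has two children with $tA_v\le t_0$. So $J$ is strictly decreasing when $\kappa<2$.

\emph{Positivity.} For $p\in(1,\kappa)$, Fubini's theorem gives $p\int_0^\infty F_0(t)t^{-p-1}dt=(1-\psi(p))\E[\M^p]$. By dominated convergence,
\begin{equation}\label{abel}
\kappa J(0)=\lim_{p\uparrow\kappa}\,(1-\psi(p))\,\E[\M^p].
\end{equation}
Fix $s\in(1,\kappa)$ with $s\ge\kappa/2$. Let $Y:=\sum_{u\in\T}e^{-sV(u)}$ and $\xi:=\sum_vA_v^s-\psi(s)$. Then
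\[
(1-\psi(s))Y-1=\sum_{\ell\ge0}\ \sum_{|u|=\ell}e^{-sV(u)}\xi^{(u)},
\]
and the inner sums are martingale differences. Let $p\in(s,\kappa)$ and $r:=p/s\in(1,2)$. Since $|\xi|\le1+W_1^s$, the von Bahr--Esseen inequality and \eqref{vbe} give $\E[Y^{p/s}]\le C_s/(1-\psi(p))$, with $C_s$ independent of $p$. By H\"older's inequality,
\[
\frac1{1-\psi(p)}=\E\Big[\sum_{u\in\T}e^{-pV(u)}\Big]\le\E[\M^{p-s}Y]
\le\E[\M^p]^{1-s/p}\Big(\frac{C_s}{1-\psi(p)}\Big)^{s/p}.
\]
Thus $(1-\psi(p))\E[\M^p]\ge C_s^{-s/(p-s)}$, and $J(0)>0$ by \eqref{abel}.\qed

\subsection{Proof of Theorem \ref{thmWM}}\label{sWM}

This subsection is not used elsewhere. Let
\[
w_\lambda(t):=\E[e^{-\lambda tW};\ t\M\ge1],\qquad
g_\lambda(t):=w_\lambda(t)-\E\Big[\sum_vw_\lambda(tA_v)\Big].
\]
Then $w_\lambda\le H_0$, and $w_\lambda=H_\lambda-\phi_\lambda$ with $\phi_\lambda(t):=1-\E[e^{-\lambda tW}]$. In particular $|g_\lambda(t)|\le Ct$. Also $g_\lambda$ is a difference of monotone functions, so it is continuous almost everywhere.

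We have $1-\phi_\lambda(t)=\E[\prod_v(1-\phi_\lambda(tA_v))]$. For $t<1$, \eqref{F} therefore gives
\[
-g_\lambda(t)=\E\Big[\Phi\big((H_\lambda(tA_v))_v\big)-\Phi\big((\phi_\lambda(tA_v))_v\big)\Big].
\]
Choose $p\in(1,\kappa)$ with $\kappa+\delta-p\le1$. By \eqref{dPhi} and \eqref{Hbd}, for $t<1$,
\[
0\le-g_\lambda(t)\le C\,\E\Big[(tW_1)^p\big(1\wedge(\lambda+\E[\M])tW_1\big)\Big]\le C(1+\lambda)\,t^{\kappa+\delta}.
\]
Hence $G(y):=e^{\kappa y}g_\lambda(e^{-y})$ is directly Riemann integrable on $\R$.

Iterate the definition of $g_\lambda$. The remainder $\E[\sum_{|u|=\ell}w_\lambda(te^{-V(u)})]\le Ct^p\psi(p)^\ell$ tends to $0$, so
\[
e^{\kappa y}w_\lambda(e^{-y})=\sum_{\ell\ge0}G*\nu^{*\ell}(y),\qquad
\nu(\cdot):=\E\Big[\sum_vA_v^\kappa\ind{\log A_v\in\,\cdot\,}\Big].
\]
Here $\nu$ is a non-arithmetic probability law with mean $\psi'(\kappa)\in(0,\infty)$. For such $G$ and $\nu$, the key renewal theorem on the line \cite[Chapter XI]{Feller} says that the series tends to $\int G/\psi'(\kappa)$ as $y\to\infty$. In other words,
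\[
x^\kappa\,\E[e^{-\lambda W/x};\ \M\ge x]\longrightarrow
\Lambda(\lambda):=\frac1{\psi'(\kappa)}\int_0^\infty g_\lambda(t)\,t^{-\kappa-1}dt .
\]
By dominated convergence, $\Lambda$ is continuous on $[0,\infty)$. So the measures $x^\kappa\P(W/x\in\cdot\,,\M\ge x)$ converge weakly to a finite measure $\mu$ on $[0,\infty)$, of mass $\Lambda(0)=J(0)/\psi'(\kappa)>0$. Put $\gamma(a):=\mu([a,\infty))$. It remains to show that $\mu$ has no atom and that $\gamma>0$.

For $0<b<a$ and $x'=ax/b$, the event $\{W\ge ax,\M\ge x\}$ contains $\{W\ge bx',\M\ge x'\}$. Thus $\gamma(a)\ge(b/a)^\kappa\gamma(b)$ whenever $a$ and $b$ are not atoms of $\mu$. This excludes atoms in $(0,\infty)$. It also gives $\gamma>0$ everywhere, once we know that $\mu(\{0\})=0$.

Let $\pi:=\P(W=0)<1$, and let $N$ be the number of children of $\rho$. If $W=0$, then $W^{(u')}=0$ for every sibling $u'$ of every vertex on the path from $\rho$ to $u$. Hence, with $0^0=1$,
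\[
\E[\M^\kappa;\,W=0]\le\E\Big[\sum_{u\in\T}e^{-\kappa V(u)};\,W=0\Big]
\le\sum_{\ell\ge0}\E\Big[\pi^{N-1}\sum_vA_v^\kappa\Big]^\ell<\infty,
\]
because $\psi(\kappa)=1$ and $\P(N\ge2)>0$. As $\lambda\to\infty$, we have $\Lambda(\lambda)\to\mu(\{0\})$ and $w_\lambda(t)\downarrow\P(W=0,\,t\M\ge1)$. Since $g_\lambda(t)\le\ind{t\ge1}$, Fatou's lemma and then Fubini's theorem give
\[
\psi'(\kappa)\,\mu(\{0\})\le\int_0^\infty\lim_{\lambda\to\infty}g_\lambda(t)\,t^{-\kappa-1}dt
=\frac{1-\psi(\kappa)}{\kappa}\,\E[\M^\kappa;\,W=0]=0 .
\]
This completes the proof.\qed

\section{Edge local times of the randomly biased random walk}\label{sRW}

\subsection{Edges shared by several excursions: proof of Proposition \ref{pD}}

Fix $u\in\T$ and put $\eta_u:=\sum_{u'\le u}e^{V(u')-V(u)}$, so that $\eta_u\ge e^{-V(u)}$. Apply the gambler's ruin formula on the path from $\pa{\rho}$ to $u$. Under $\p^\en$, an excursion crosses $(\pa{u},u)$ with probability $e^{-V(u)}/\eta_u$. Given that it does, its local time there is geometric on $\{1,2,\dots\}$ with mean $\eta_u$, and so has $p$-th moment at most $C\eta_u^p$.

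Thus $N:=N_n(u)$ is binomial with mean $m:=ne^{-V(u)}/\eta_u$. By Minkowski's inequality, $\e^\en[\beta_n(u)^p\mid N]\le C\eta_u^pN^p$. With $r:=p\wedge2$ we also have
\[
\e^\en[N^p;\,N\ge2]\le C(m^r+m^p).
\]
Indeed, for $m\le1$ this follows from $\p^\en(N=j)\le m^j/j!$, and for $m\ge1$ from $\e^\en[N^p]\le Cm^p$. So the variable $d_n(u):=n^{-1}\beta_n(u)\ind{N_n(u)\ge2}$ satisfies
\[
\e^\en[d_n(u)^p]\le CB_u,\qquad B_u:=\eta_u^{p-r}e^{-rV(u)}\ge e^{-pV(u)} .
\]
Now $B_u\le(|u|+1)^p\sum_{u'\le u}e^{-rV(u')}e^{-p(V(u)-V(u'))}$. Since $\psi(r)<1$ and $\psi(p)<1$,
\[
\E\Big[\sum_{u\in\T}B_u\Big]\le\sum_{\ell\ge0}(\ell+1)^p\sum_{i=0}^\ell\psi(r)^i\psi(p)^{\ell-i}<\infty .
\]
This proves $\e[D_n^p]\le Cn^p$. For each $u$, the law of large numbers gives $d_n(u)\to e^{-V(u)}$ in $L^p(\p^\en)$. By dominated convergence,
\[
\e\big[|D_n/n-\M|^p\big]\le\E\Big[\sum_{u\in\T}\e^\en\big[|d_n(u)-e^{-V(u)}|^p\big]\Big]\longrightarrow0 .
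\]
This completes the proof.\qed

\subsection{The quenched tail: proof of Proposition \ref{ph}}

Let $Q_x:=\p^\en(M_1\ge x)$, so that $\E[Q_x]=q_x$.

\begin{lem}\label{lemQ}
For $p\in(1,\kappa)$, we have $\E[Q_x^2]\le Cx^{-p}$ and $\E|Q_x-q_xW|\le Cx^{-p}$.
\end{lem}

\begin{proof}
Among the sub-excursions of the first excursion, let $K$ be the number that on their own give some edge a local time at least $x$. Then $\e^\en[K]=\sum_vA_vQ_x^{(v)}$, and
\[
\ind{M_1\ge x}=K-(K-1)^++\mathbf 1_E,\qquad E:=\{M_1\ge x,\ K=0\}.
\]
On $E$, there is a child $v$ such that an edge shared by several of the $\beta_1(v)$ sub-excursions at $v$ has local time at least $x$. Apply Proposition \ref{pD} in each subtree. As $\beta_1(v)$ is geometric with mean $A_v$ under $\p^\en$,
\[
\p(E)\le Cx^{-p}\,\e\Big[\sum_v\beta_1(v)^p\Big]\le Cx^{-p}\,\E\Big[\sum_v(A_v+A_v^p)\Big]\le Cx^{-p}.
\]
The variable
\[
\Delta:=Q_x-\sum_vA_vQ_x^{(v)}=\p^\en(E)-\e^\en[(K-1)^+]
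\]
has mean zero, because $\psi(1)=1$. Hence $\e[(K-1)^+]=\p(E)$ and $\E|\Delta|\le2\p(E)$. By considering two sub-excursions at the same child, we see that
\[
\e[(K-1)^+]\ge\p(\exists v:\beta_1(v)\ge2)\,\E[Q_x^2].
\]
This gives the first bound. For the second, iterate the definition of $\Delta$:
\[
Q_x-q_xW=\sum_{|u|<\ell}e^{-V(u)}\Delta^{(u)}+\sum_{|u|=\ell}e^{-V(u)}(Q_x-q_xW)^{(u)} .
\]
Let $r:=p\wedge2$. The variable $Q_x-q_xW$ is centred, and bounded in $L^r$ uniformly in $x$. By \eqref{vbe},
\[
\E|Q_x-q_xW|\le C\ell x^{-p}+C\psi(r)^{\ell/r}.
\]
The choice $\ell=\lceil\log^2x\rceil$ gives the bound $Cx^{-p}\log^2x$. As $p<\kappa$ is arbitrary, the logarithm can be dropped.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ph}]
First, $q_x^2\le\E[Q_x^2]\le Cx^{-p}$. Next, \eqref{split} and Proposition \ref{pD} give
\[
h_x(k)\le kq_x+\p(D_k\ge x)\le kq_x+C(k/x)^p .
\]
For the lower bound, let $r:=p\wedge2$. By \eqref{split}, the inequality $1-e^{-s}\ge s-s^r$ and Lemma \ref{lemQ},
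\begin{align*}
h_x(k)\ge\E[1-(1-Q_x)^k]
&\ge\E[1-e^{-kq_xW}]-k\,\E|Q_x-q_xW|\\
&\ge kq_x-C(kq_x)^r-Ckx^{-p}.
\end{align*}
Here $(kq_x)^r\le C(k/x)^p$: use $q_x\le1/x$ if $p\le2$, and $q_x^2\le Cx^{-p}$ if $p>2$. The first part follows.

In the second part, Proposition \ref{pD} gives $\ind{D_k<x}\to\ind{t\M<1}$ in probability. Since $\M$ depends only on the environment, \eqref{split} yields
\[
1-h_x(k)=\E\big[(1-Q_x)^k;\ t\M<1\big]+o(1).
\]
By Lemma \ref{lemQ}, $kQ_x\to\lambda tW$ in $L^1(\P)$. So $(1-Q_x)^k\to e^{-\lambda tW}$ in probability, and bounded convergence concludes the proof.
\end{proof}

\subsection{The left eigenvector: proof of Proposition \ref{pa}}

Let $\hat A,\hat A_1,\hat A_2,\dots$ be i.i.d., independent of the environment, with law $\E[\sum_vA_v\ind{A_v\in\,\cdot\,}]$. Let $R:=\sum_{n\ge1}\hat A_1\cdots\hat A_n$, so that $\hat A(1+R)$ has the law of $R$.

The Kesten--Goldie theorem (\cite{Kesten}, \cite[Theorem 4.1]{Goldie}) states the following. Suppose that $\log\hat A$ is non-arithmetic, and that $\E[\hat A^\alpha]=1$ and $\E[\hat A^\alpha\log^+\hat A]<\infty$ for some $\alpha>0$. Then $R$ is finite and $\P(R>r)\sim c_Rr^{-\alpha}$ as $r\to\infty$, with $c_R\in(0,\infty)$. Since $\E[\hat A^\alpha]=\psi(1+\alpha)$, our assumptions give these conditions with $\alpha=\kappa-1$.

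Define
\[
b_r(k):=\frac{r^{k-1}}{(1+r)^{k+1}},\qquad a_k:=\E[b_R(k)].
\]
Under $\p^\en$, $\beta_k(v)$ is a sum of $k$ independent geometric variables of mean $A_v$. Using $\sum_{k\ge1}\binom{k+j-1}{j}s^{k-1}=(1-s)^{-j-1}$ with $s=r/((1+r)(1+A_v))$, we find for $j\ge1$
\[
\sum_{k\ge1}b_r(k)\,\p^\en(\beta_k(v)=j)
=\sum_{k\ge1}b_r(k)\binom{k+j-1}{j}\frac{A_v^j}{(1+A_v)^{k+j}}
=A_v\,b_{A_v(1+r)}(j).
\]
Take $r=R$, sum over $v$ and take expectations. The right-hand side becomes $\E[b_{\hat A(1+R)}(j)]=a_j$, which is the required identity.

Finally, $a_k=\E[(1+R)^{-2}e^{-(k-1)T}]$ with $T:=\log(1+1/R)$. An integration by parts gives
\[
\E[(1+R)^{-2};\ T\le t]\sim c_R\,\frac{\kappa-1}{\kappa+1}\,t^{\kappa+1}\qquad(t\downarrow0).
\]
If a finite measure on $[0,\infty)$ gives $[0,t]$ a mass equivalent to $ct^\alpha$ as $t\downarrow0$, then its Laplace transform at $k$ is equivalent to $c\,\Gamma(\alpha+1)k^{-\alpha}$ as $k\to\infty$ \cite[Section XIII.5]{Feller}. Hence $a_k\sim c_ak^{-\kappa-1}$, with $c_a=c_R(\kappa-1)\Gamma(\kappa+1)$.\qed

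\begin{thebibliography}{99}

\bibitem{AdR} E. A\"id\'ekon and L. de Raph\'elis. Scaling limit of the recurrent biased random walk on a Galton--Watson tree. \emph{Probab. Theory Related Fields} 169 (2017). arXiv:1509.07383.

\bibitem{AD} P. Andreoletti and R. Diel. The heavy range of randomly biased walks on trees. \emph{Stochastic Process. Appl.} 130 (2020). arXiv:1811.02226.

\bibitem{vBE} B. von Bahr and C.-G. Esseen. Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. \emph{Ann. Math. Statist.} 36 (1965), 299--303.

\bibitem{BDMM} D. Buraczewski, E. Damek, S. Mentemeier and M. Mirek. Heavy tailed solutions of multivariate smoothing transforms. \emph{Stochastic Process. Appl.} 123 (2013). arXiv:1206.1709.

\bibitem{CdRH} D. Chen, L. de Raph\'elis and Y. Hu. Favorite sites of randomly biased walks on a supercritical Galton--Watson tree. \emph{Stochastic Process. Appl.} 128 (2018). arXiv:1611.04497.

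\bibitem{Chen} X. Chen. Heavy range of the randomly biased walk on Galton--Watson trees in the slow movement regime. arXiv:2009.13866.

\bibitem{CM} X. Chen and C. Ma. On the tail distribution of the solution to some law equation. arXiv:1903.10755.

\bibitem{CdR} X. Chen and L. de Raph\'elis. Maximal local time of randomly biased random walks on a Galton--Watson tree. arXiv:2009.13816.

\bibitem{CdRM} X. Chen, L. de Raph\'elis and H. Ma. Branching random walk conditioned on large martingale limit. arXiv:2408.05538.

\bibitem{Feller} W. Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed. Wiley, 1971.

\bibitem{Goldie} C. M. Goldie. Implicit renewal theory and tails of solutions of random equations. \emph{Ann. Appl. Probab.} 1 (1991), 126--166.

\bibitem{Hu} Y. Hu. Local times of subdiffusive biased walks on trees. arXiv:1412.4507.

\bibitem{JO} P. R. Jelenkovi\'c and M. Olvera-Cravioto. Maximums on trees. \emph{Stochastic Process. Appl.} 125 (2015). arXiv:1405.6265.

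\bibitem{Kesten} H. Kesten. Random difference equations and renewal theory for products of random matrices. \emph{Acta Math.} 131 (1973), 207--248.

\bibitem{LP} R. Lyons and R. Pemantle. Random walk in a random environment and first-passage percolation on trees. \emph{Ann. Probab.} 20 (1992), 125--136.

\bibitem{dR} L. de Raph\'elis. Scaling limit of the subdiffusive random walk on a Galton--Watson tree in random environment. \emph{Ann. Probab.} 50 (2022).

\bibitem{TVD} V. A. Topchii, V. A. Vatutin and E. E. Dyakonova. Critical Galton--Watson branching processes with countably infinitely many types and infinite second moments. arXiv:2002.12627.

\end{thebibliography}
\end{document}
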